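\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of Shamir's Bounds on the\\ Entropy of Patterns of I.I.D.\ Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shamir bounded the entropy of the pattern of an i.i.d.\ sequence from above and below, for alphabets of any size, in terms of the entropy of a source whose rare letters have been merged. A short, self-contained proof of both bounds is given, with all their correction terms. The upper bound is obtained by relabeling the sequence at random and using subadditivity of entropy. The lower bound is obtained by restoring the letter names that the pattern has erased, first those of the frequent letters and then those of the rare ones. A single count handles both the confusion among frequent letters and the confusion between frequent and rare letters. The error terms are explicit and uniform over all sources.
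\end{abstract}

\section{Introduction}

Patterns arise in the compression of sequences over unknown alphabets \cite{aberg,osz,average}. The \emph{pattern} of a sequence is formed by writing $1$ for the first letter seen, $2$ for the next new letter, and so on. Thus ``banana'' has the pattern ``123232''. It records which positions hold equal letters and forgets the names of the letters.

Separate coding of the pattern and the alphabet was proposed in \cite{aberg}. The redundancy of universal pattern codes was studied for individual sequences in \cite{osz} and on average in \cite{average}. Entropy rates of patterns were found in \cite{gw,osvz}, and the entropy of the profile, which retains only the multiset of letter counts, was studied in \cite{ho}.

For blocks of finite length, Shamir \cite{main} gave an upper and a lower bound on the pattern entropy that require no condition on the letter probabilities. This pair, Theorems 5 and 6 of \cite{main}, is the main result of that paper. The proofs are outlined there and carried out in \cite{part1}, and the bounds are refined and applied in \cite{part2}. We know of no other proof. The upper bound is derived by analyzing a sequential code for the pattern together with the sequence of probability bins. The lower bound is the harder one. Its proof introduces the indicator sequence of the rare letters and conditions on each value of that sequence. It then bounds the entropy of the next pattern index, time step by time step. A further large deviation argument controls the uncertainty of the indicator sequence given the pattern.

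In this paper we prove both bounds in full by shorter arguments. The other four theorems of \cite{main} are obtained along the way, and we keep their numbering. Apart from basic properties of entropy, the only tool is one binomial tail bound, which we also prove.

The main simplification is to bound the information that the pattern has \emph{lost}. Let $Z^n$ be the source sequence $X^n$ with all rare letters merged. The loss is exactly $H(Z^n|\Psi^n)+H(X^n|Z^n,\Psi^n)$, where $\Psi^n$ is the pattern. For the first term we count relabelings, with one factorial for each bin and one binomial coefficient for each grid point. Shamir's correction for the boundary between rare and frequent letters comes from the coefficient at the first grid point, so it needs no argument of its own. The second term takes one use of Gibbs' inequality. For the upper bound, a random relabeling replaces both the typical set argument and the sequential code that \cite{part1} uses for the frequent letters.

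Several ingredients are retained from \cite{main,part1}: the grids, the merging of rare letters, the idea of exchanging letters within a bin, and the split into typical and atypical sequences in the lower bound. The weights in Section~\ref{sec:genupper} are a simplified form of Shamir's code for the two lowest bins.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:background} collects the elementary tools. Section~\ref{sec:large} treats the frequent letters. Section~\ref{sec:very} adds the rare letters and completes the two general bounds.

\section{Notation and Definitions}
\label{sec:notation}

Let $X^n$ be i.i.d.\ on $\Sigma=\{1,\ldots,k\}$ with probabilities $0<\theta_1\le\cdots\le\theta_k$, which may depend on $n$. Let $\Psi^n$ be its pattern, and let $N_i$ be the number of occurrences of letter $i$. Logarithms are natural, so the factor $\log e$ in \cite{main} equals $1$. We write $x_+=\max\{x,0\}$ and $h_2(x)=-x\log x-(1-x)\log(1-x)$.

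Throughout, $n\ge2$, $0<\varepsilon<1$, and
\begin{equation}
\label{eq:standing}
n^{\varepsilon}\ge 600\log n .
\end{equation}
This holds for all large $n$ when $\varepsilon$ is fixed, as in \cite{main}. It also holds for large $n$ when $\varepsilon\ge(1+\delta)\log\log n/\log n$ with $\delta>0$ fixed, as in \cite{part1}.

Shamir's grids become evenly spaced on a square root scale, so we put
\[
a_i=\sqrt{n\theta_i},\qquad \lambda=n^{\varepsilon/2}.
\]
Letter $i$ is \emph{frequent} if $a_i>\lambda$, that is, if $\theta_i>1/n^{1-\varepsilon}$. Otherwise it is \emph{rare}.

The grid for the upper bounds is
\[
\eta_0=0,\qquad \eta_1=\frac1{n^{1+\varepsilon}},\qquad
\eta_b=\frac{(b+n^{3\varepsilon/2}-2)^2}{n^{1+2\varepsilon}}\quad(b\ge2).
\]
Its bin $b$ consists of the letters with $\theta_i\in(\eta_b,\eta_{b+1}]$. Let $k_b$ be their number, $\varphi_b$ their total probability, and $L_b$ the expected number of them that occur in $X^n$. For $b\ge 2$ we have $\sqrt{n\eta_b}=\lambda+(b-2)n^{-\varepsilon}$. In particular, the rare letters make up bins $0$ and $1$. The subscript $01$ refers to the union of these two bins.

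The grid for the lower bounds is $\xi_b=b^2/n^{1-\varepsilon}$. Its bin $b\ge1$ consists of the letters with $a_i\in(b\lambda,(b+1)\lambda]$, and $m_b$ denotes their number. Put\footnote{These are the counts given by the intervals displayed in \cite{main}. The accompanying text there speaks of three bins. That reading enlarges $\kappa_b$ and gives weaker bounds, which therefore also follow.}
\[
\kappa_1=m_1,\qquad \kappa_b=m_{b-1}+m_b\quad(b\ge2).
\]
Sums of $\log(\kappa_b!)$ are taken only over $b$ with $m_b>0$, which strengthens the lower bounds. Let $k_2^-$ and $k_2^+$ be the numbers of letters with $n^{1-\varepsilon}\theta_i$ in $(\frac12,1]$ and in $(1,\frac32]$, respectively.

Finally, we define two merged versions of $X^n$. In $Y^n$, all letters of bin $0$ of the grid $\eta$ are replaced by one new symbol, and all letters of bin $1$ by another. In $Z^n$, all rare letters are replaced by the same new symbol. The two packed entropies of \cite{main} are
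\[
H^{(0,1)}(X)=H(Y_1),\qquad H^{(01)}(X)=H(Z_1).
\]
Terms that refer to an empty set of rare letters are read as zero.

\section{Background and Simple Bounds}
\label{sec:background}

Since $\Psi^n$ is a function of $X^n$,
\begin{equation}
\label{eq:loss}
H(\Psi^n)=nH(X)-H(X^n|\Psi^n).
\end{equation}
A sequence is recovered from its pattern by assigning distinct letters to at most $\min\{k,n\}$ indices. As observed in \cite{part1}, this gives the following.

\begin{theorem}
\label{thm:simple}
For every source,
\[
nH(X)-\log\frac{k!}{((k-n)_+)!}\le H(\Psi^n)\le nH(X).
\]
\end{theorem}

We will use $h_2(x)\le x\log(e/x)$, and Gibbs' inequality: if the nonnegative weights $q(\cdot|v)$ sum to at most $1$ for each $v$, then
\begin{equation}
\label{eq:gibbs}
H(U|V)\le-\E\log q(U|V).
\end{equation}
We also need a tail bound that goes back to Okamoto \cite{okamoto}: for $t>0$,
\begin{equation}
\label{eq:tail}
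P\bigl(|\sqrt{N_i}-a_i|>t\bigr)\le2e^{-t^2}.
\end{equation}
To see this, put $a=a_i$, $c=a\pm t$ and $s=c/a$. If $c\le0$, the corresponding tail is empty. Otherwise, Markov's inequality and $\log s\ge1-1/s$ bound its probability by
\[
s^{-c^2}\,\E s^{N_i}\le\exp\{-c^2\log s+a^2(s-1)\}\le e^{-(c-a)^2}.
\]

\section{Bounds for Small and Large Alphabets}
\label{sec:large}

The theorems of this section concern sources with no rare letters. The two lemmas behind them hold for every source, and Section~\ref{sec:very} uses them unchanged.

\subsection{An Upper Bound}

\begin{theorem}
\label{thm:upper}
If $\theta_1>1/n^{1-\varepsilon}$, then
\[
H(\Psi^n)\le nH(X)-(1-\varepsilon)\sum_{b\ge2}\log(k_b!).
\]
\end{theorem}

Partition the frequent letters into classes of sizes $c_b$, such that $|a_i-a_j|\le w$ within each class. Let $G$ be the group of permutations of the frequent letters that preserve every class. It acts on $Y^n$ symbol by symbol, leaving the two merged symbols fixed. Let $\Omega$ be the orbit of $Y^n$.

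\begin{lemma}
\label{lem:orbit}
For every source,
\[
H(\Omega)\le nH^{(0,1)}(X)-\sum_{b:\,c_b\ge2}\Bigl[(1-e^{-\lambda^2})\log(c_b!)-w^2c_b\Bigr].
\]
\end{lemma}

\begin{IEEEproof}
Let $W^n=\sigma(Y^n)$, where $\sigma$ is uniform on $G$ and independent of $Y^n$. Then $W^n$ determines $\Omega$, and given $\Omega$ it is uniform on $\Omega$. By subadditivity,
\begin{equation}
\label{eq:sym}
H(\Omega)=H(W^n)-\E\log|\Omega|\le nH(W_1)-\E\log|\Omega|.
\end{equation}
Both $\log|\Omega|$ and $H(W_1)-H(Y_1)$ are sums over the classes, and singleton classes contribute nothing. Consider a class of size $c\ge2$.

If $K$ of its letters occur, it contributes the factor $c(c-1)\cdots(c-K+1)\ge(c!)^{K/c}$ to $|\Omega|$. A frequent letter is absent with probability $(1-\theta_i)^n\le e^{-\lambda^2}$. So the class contributes at least $(1-e^{-\lambda^2})\log(c!)$ to $\E\log|\Omega|$.

Let $\alpha$, $\beta$ and $\mu$ be the minimum, maximum and mean of the probabilities in the class. Each of its letters has probability $\mu$ under $W_1$, and $\theta_i^2\le(\alpha+\beta)\theta_i-\alpha\beta$, as in the variance bound of \cite{bd}. So the class contributes
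\[
\sum_i\theta_i\log\frac{\theta_i}{\mu}
\le\sum_i\Bigl(\frac{\theta_i^2}{\mu}-\theta_i\Bigr)
\le c\Bigl(\alpha+\beta-\frac{\alpha\beta}{\mu}-\mu\Bigr)
\le c\bigl(\sqrt\beta-\sqrt\alpha\bigr)^2\le\frac{cw^2}{n}
\]
to $H(W_1)-H(Y_1)$. Substitute both estimates in \eqref{eq:sym}.
\end{IEEEproof}

Take the bins $b\ge2$ of $\eta$ as the classes, so that $w=n^{-\varepsilon}$. We have $c\le3\log(c!)$ for $c\ge2$, and $e^{-\lambda^2}\le\lambda^{-4}=n^{-2\varepsilon}$. Hence
\begin{equation}
\label{eq:orbit}
H(\Omega)\le nH^{(0,1)}(X)-(1-4n^{-2\varepsilon})\sum_{b\ge2}\log(k_b!).
\end{equation}
By \eqref{eq:standing}, $4n^{-2\varepsilon}\le1/\log n\le\varepsilon$. If there are no rare letters, then $Y^n=X^n$ and $\Omega$ determines $\Psi^n$. This proves Theorem~\ref{thm:upper}.

\subsection{A Lower Bound}

\begin{theorem}
\label{thm:lower}
If $\theta_1>1/n^{1-\varepsilon}$, then
\[
H(\Psi^n)\ge nH(X)-\sum_{b\ge1}\log(\kappa_b!)-\frac{6\log n}{n}.
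\]
\end{theorem}

In this case $Z^n=X^n$ and $k_2^-=0$, so the theorem follows from \eqref{eq:loss} and the next lemma.

\begin{lemma}
\label{lem:count}
For every source,
\[
H(Z^n|\Psi^n)\le\sum_{b\ge1}\log(\kappa_b!)+\log\binom{k_2^-+k_2^+}{k_2^+}+\frac{6\log n}{n}.
\]
\end{lemma}

\begin{IEEEproof}
Put $t=\sqrt{6\log n}>1$, and call a sequence \emph{typical} if $|\sqrt{N_i}-a_i|\le t$ for all $i\in\Sigma$. Apply \eqref{eq:tail} to the at most $n^4$ letters with $\theta_i\ge n^{-4}$. Any other letter can violate the condition only by occurring at least twice, and the probability that one of them does so is at most $\binom n2n^{-4}$. Thus $X^n$ is atypical with probability $p\le3/n^2$.

Fix a typical sequence $x^n$. Every typical $\tilde x^n$ with the same pattern satisfies $x^n=\tau(\tilde x^n)$ for some permutation $\tau$ of $\Sigma$. Letter $i$ occurs in $\tilde x^n$ exactly where $\tau(i)$ occurs in $x^n$. Hence
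\[
|a_{\tau(i)}-a_i|\le2t\quad\text{for all } i,
\]
and the merged sequence $\tilde z^n$ is determined by the restriction of $\tau$ to the frequent letters. We count these restrictions.

For $b\ge1$, let $S_b=\{i:a_i>b\lambda\}$. Let $u_b$ and $v_b$ be the numbers of letters with $a_i$ in $(b\lambda-2t,b\lambda]$ and in $(b\lambda,b\lambda+2t]$, respectively. The set $\tau(S_b)$ contains every letter above these two intervals and no letter below them. It has the same size as $S_b$, so it contains exactly $v_b$ of the $u_b+v_b$ letters inside them. Once the sets $\tau(S_b)$ are chosen, the image $\tau(S_b)\setminus\tau(S_{b+1})$ of bin $b$ is known, and there are $m_b!$ bijections onto it. The number of restrictions is therefore at most
\begin{equation}
\label{eq:count}
D=\prod_{b\ge1}m_b!\binom{u_b+v_b}{v_b}.
\end{equation}

By \eqref{eq:standing}, $2t\le\lambda/5$. So $v_b\le m_b$, and an empty bin contributes the factor $1$. For $b\ge2$ also $u_b\le m_{b-1}$, and the $b$th factor is at most $m_b!\binom{\kappa_b}{m_b}\le\kappa_b!$. For $b=1$, we have $u_1\le k_2^-$ and $v_1\le k_2^+$, because $(4/5)^2>1/2$ and $(6/5)^2<3/2$. The first factor is thus at most $\kappa_1!\binom{k_2^-+k_2^+}{k_2^+}$.

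There are fewer than $n$ frequent letters, so $Z^n$ takes at most $n^n$ values. Conditioning on whether $X^n$ is typical gives
\[
H(Z^n|\Psi^n)\le\log D+pn\log n+h_2(p).
\]
Since $p\le3/n^2$, each of the last two terms is at most $3(\log n)/n$.
\end{IEEEproof}

\subsection{Entropy Range}

Lemma~\ref{lem:orbit} with wider classes shows how far the entropy must drop when only $k$ is known. The general bounds do not depend on this subsection.

\begin{theorem}
\label{thm:range}
Let $\theta_1>1/n^{1-\varepsilon}$ and $k\ge n^{(1+\varepsilon)/3}$, and let $n$ be so large that $\varepsilon^2\log n\ge8$. Then
\[
nH(X)-\log(k!)\le H(\Psi^n)\le nH(X)-(1-\varepsilon)\frac32k\log\frac{k}{e^{2/3}n^{1/3}}.
\]
\end{theorem}

\begin{IEEEproof}
The lower bound is in Theorem~\ref{thm:simple}. For the upper bound, let class $b\ge1$ consist of the letters with $\lfloor a_i\rfloor=b$, so that $w=1$. Since $e^{-\lambda^2}\sum_b\log(c_b!)\le e^{-\lambda^2}k\log n\le k$, Lemma~\ref{lem:orbit} gives
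\[
H(\Psi^n)\le nH(X)-\sum_b\log(c_b!)+2k.
\]
Put $r=\sqrt{n/k}$ and $A=\log(k/r)=\frac32\log(k/n^{1/3})$. By Cauchy--Schwarz, $\sum_b bc_b\le\sum_ia_i\le kr$. The numbers $y_b=(k/r)e^{-b/r}$, $b\ge1$, sum to at most $k$. From $e^y\ge y^c/c!$ we get
\[
\sum_b\log(c_b!)\ge\sum_b(c_b\log y_b-y_b)\ge kA-2k.
\]
Hence $H(\Psi^n)\le nH(X)-k(A-4)$. Finally, $\varepsilon A\ge\frac12\varepsilon^2\log n\ge4$, so $A-4\ge(1-\varepsilon)(A-1)$, as required.
\end{IEEEproof}

\section{Bounds for Very Large Alphabets}
\label{sec:very}

Rare letters are now allowed. Each bound needs one application of \eqref{eq:gibbs} to account for them.

\subsection{An Upper Bound}
\label{sec:genupper}

Let $\Omega$ be the orbit in \eqref{eq:orbit}. It reveals which positions hold letters of bin $0$, which hold letters of bin $1$, and which of the remaining positions hold equal letters. For $b=0,1$, let $\Pi_b$ be the pattern of the subsequence formed by the letters of bin $b$. Then $(\Omega,\Pi_0,\Pi_1)$ determines $\Psi^n$, so
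\begin{equation}
\label{eq:split}
H(\Psi^n)\le H(\Omega)+H(\Pi_0|\Omega)+H(\Pi_1|\Omega).
\end{equation}

Suppose bin $b\in\{0,1\}$ is nonempty. On average, $\Pi_b$ has $L_b$ new indices and $R_b=n\varphi_b-L_b$ repetitions. Put $\ell_b=\min\{k_b,n\}$ and $\gamma=L_b/(n\varphi_b)$. Weight a pattern by a factor $\gamma$ for each new index and a factor $(1-\gamma)/\ell_b$ for each repetition. At each step at most one new index and at most $\ell_b$ old ones are available, so the possible patterns of any given length have total weight at most $1$. The length is known from $\Omega$, and \eqref{eq:gibbs} gives
\begin{equation}
\label{eq:bin}
H(\Pi_b|\Omega)\le R_b\log\ell_b+n\varphi_b\,h_2\Bigl(\frac{L_b}{n\varphi_b}\Bigr)
\le R_b\log\frac{en\varphi_b\ell_b}{R_b}.
\end{equation}
The last step uses $h_2(\gamma)=h_2(1-\gamma)\le(1-\gamma)\log(e/(1-\gamma))$.

For $b=1$ we use the middle expression in \eqref{eq:bin}. For $b=0$ we use the last, which increases with $R_0$ on $(0,n\varphi_0\ell_0]$. There are no more repetitions than pairs of equal letters, so
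\[
R_0\le\frac{n^2}{2}\sum_{i=1}^{k_0}\theta_i^2\le n\varphi_0 .
\]
We may therefore replace $R_0$ by $\frac{n^2}{2}\sum_{i\le k_0}\theta_i^2$. Together with \eqref{eq:orbit} and \eqref{eq:split}, this proves the general upper bound.

\begin{theorem}
\label{thm:genupper}
For every source,
\begin{align*}
H(\Psi^n)\le{}& nH^{(0,1)}(X)-(1-\varepsilon)\sum_{b\ge2}\log(k_b!)\\
&+(n\varphi_1-L_1)\log\min\{k_1,n\}+n\varphi_1h_2\Bigl(\frac{L_1}{n\varphi_1}\Bigr)\\
&+\Bigl(\frac{n^2}{2}\sum_{i=1}^{k_0}\theta_i^2\Bigr)
\log\frac{2e\,\varphi_0\min\{k_0,n\}}{n\sum_{i=1}^{k_0}\theta_i^2}.
\end{align*}
\end{theorem}

The three lines pay for $\Omega$, $\Pi_1$ and $\Pi_0$, in that order. If $1-\varepsilon$ is replaced by $1-4n^{-2\varepsilon}$, the proof works for every $n\ge2$, without \eqref{eq:standing}.

\subsection{A Lower Bound}

Write $\varphi=\varphi_{01}$. Since $Z^n$ is a function of $X^n$, the chain rule turns \eqref{eq:loss} into
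\begin{equation}
\label{eq:chain}
H(\Psi^n)=nH^{(01)}(X)+\sum_{i=1}^{k_{01}}n\theta_i\log\frac{\varphi}{\theta_i}
-H(Z^n|\Psi^n)-H(X^n|Z^n,\Psi^n),
\end{equation}
where the first two terms add up to $nH(X)$. Lemma~\ref{lem:count} bounds the third term, so only the fourth remains.

The pair $(Z^n,\Psi^n)$ determines the number $K$ of distinct rare letters in $X^n$. To recover $X^n$ from this pair, it suffices to list these letters $I_1,\ldots,I_K$ in order of first occurrence. Weight the list by its probability under $K$ draws without replacement from the rare letters,
\[
q=\prod_{j=1}^{K}\frac{\theta_{I_j}}{\varphi-\theta_{I_1}-\cdots-\theta_{I_{j-1}}}.
\]
Any $j-1$ distinct letters have total probability at least $\theta_1+\cdots+\theta_{j-1}$. Using $\log(1-x)\le-x$, we obtain
\[
-\log q\le\sum_{j=1}^K\Bigl(\log\frac{\varphi}{\theta_{I_j}}-\sum_{i<j}\frac{\theta_i}{\varphi}\Bigr)
=\sum_{j=1}^K\log\frac{\varphi}{\theta_{I_j}}-\sum_{i=1}^{k_{01}}(K-i)_+\frac{\theta_i}{\varphi}.
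\]
Now take expectations. Letter $i$ is in the list with probability $1-(1-\theta_i)^n$, and $\E(K-i)_+\ge(L_{01}-i)_+$. By \eqref{eq:gibbs} and \eqref{eq:chain},
\begin{equation}
\label{eq:sharp}
\begin{split}
H(\Psi^n)\ge{}& nH^{(01)}(X)-H(Z^n|\Psi^n)\\
&+\sum_{i=1}^{k_{01}}\bigl[n\theta_i-1+(1-\theta_i)^n\bigr]\log\frac{\varphi}{\theta_i}
+\sum_{i=1}^{k_{01}}(L_{01}-i)_+\frac{\theta_i}{\varphi}.
\end{split}
\end{equation}

To reach the form stated in \cite{main}, we weaken \eqref{eq:sharp}. The logarithms in it are nonnegative. For $i<k_{01}$ we have $\theta_i\le1/2$, so
\[
(1-\theta_i)^n\ge e^{-n(\theta_i+\theta_i^2)}\ge e^{-n(\theta_i+\theta_i^2/\varphi)}.
\]
For $i=k_{01}$ we drop $(1-\theta_i)^n$. In the last sum we keep only the terms with $i\le L_{01}-1$. Inserting Lemma~\ref{lem:count} proves the general lower bound.

\begin{theorem}
\label{thm:genlower}
For every source,
\begin{align*}
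H(\Psi^n)\ge{}& nH^{(01)}(X)-\sum_{b\ge1}\log(\kappa_b!)\\
&+\sum_{i=1}^{k_{01}-1}\Bigl[n\theta_i-1+e^{-n(\theta_i+\theta_i^2/\varphi_{01})}\Bigr]\log\frac{\varphi_{01}}{\theta_i}
+(n\theta_{k_{01}}-1)\log\frac{\varphi_{01}}{\theta_{k_{01}}}\\
&+\sum_{1\le i\le L_{01}-1}(L_{01}-i)\frac{\theta_i}{\varphi_{01}}
-\log\binom{k_2^-+k_2^+}{k_2^+}-\frac{6\log n}{n}.
\end{align*}
\end{theorem}

The three subtracted terms are the cost of naming the frequent letters, and the last of them is the $o(1)$ of \cite{main}. The terms involving $\varphi_{01}$ bound the entropy that the rare letters retain once their names are removed.

The same proof covers the modified form of this bound in \cite[Sec.~3]{part1}, which differs in three ways.
\begin{itemize}
\item It has $e^{-n(\theta_i+\theta_i^2)}$ in the third term. This was obtained above.
\item It has $\sum_b\log(m_b!)+(k-k_{01})\log3$ in place of $\sum_b\log(\kappa_b!)$. The intervals $(b\lambda-2t,b\lambda+2t]$, $b\ge2$, are disjoint and contain only frequent letters. So their binomial coefficients in \eqref{eq:count} have product at most $2^{k-k_{01}}$, and $\log3$ improves to $\log2$.
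\item It allows any constants $0<\vartheta^-<1<\vartheta^+$ in place of $\frac12$ and $\frac32$ in the definition of $k_2^{\pm}$. The inequalities $u_1\le k_2^-$ and $v_1\le k_2^+$ still hold for large $n$, because $t/\lambda\to0$ in the regime of \cite{part1}.
\end{itemize}

\section{Summary and Conclusions}

We gave complete proofs of Shamir's general upper and lower bounds on the pattern entropy, and of the other theorems of \cite{main}. The frequent letters are handled by the relabeling inequality \eqref{eq:sym} in one direction and by the count \eqref{eq:count} in the other. The rare letters are handled by Gibbs' inequality in both. The upper bounds use no typical sequences. The lower bounds use one typical set, and need neither a step by step analysis of the pattern nor a separate treatment of the boundary between rare and frequent letters.

\end{document}
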